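\documentclass[a4paper,11pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}

\newcommand{\R}{\mathbb R}
\newcommand{\Cyl}{\mathcal C}
\DeclareMathOperator{\sech}{sech}

\allowdisplaybreaks

\begin{document}
\title{On Symmetry and Symmetry Breaking\\ for Mean Field Equations on the Sphere and the Plane}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The spherical Onsager vortex is described by the equation
$$
\Delta u+2\rho\,(e^{u+\gamma x_3}-1)=0\quad\text{on }S^2 .
$$
For $\gamma=0$ this is the Euler-Lagrange equation of the Moser-Onofri-Aubin inequality. Lin conjectured that its solutions are axially symmetric when $\rho\le 2$. The known results rest on Bol's inequality and need an upper bound on $\gamma$. We prove, for every $\gamma\ge0$ and $\rho\le2$, that a solution is axially symmetric as soon as the North pole is one of its critical points. For every $\rho$, a solution invariant under a rotation of order $k\ge\max(2,\rho)$ about the $x_3$-axis is axially symmetric. The proof replaces Bol's inequality by a pointwise identity for pairs of solutions. We also show that $\Delta v+(1+|y|^2)^le^v=0$ has a non-radial solution in $\R^2$ with finite mass and $k$-fold symmetry, $k\ge2$, if and only if $l>k-1$. Thus the conjecture stated by Ghoussoub and Lin, that all solutions are radial for $l\le2$, fails for every $l\in(1,2]$. Lin's conjecture without the condition at the pole remains open.
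\end{abstract}

\section{Introduction}

Write $x=(x_1,x_2,x_3)$ for a point of the unit sphere $S^2$, $N=(0,0,1)$ for the North pole, and $d\omega$ for the area measure of total mass one. Onofri \cite{O} proved that
$$
J_\alpha(u)=\frac\alpha4\int_{S^2}|\nabla u|^2\,d\omega+\int_{S^2}u\,d\omega-\ln\int_{S^2}e^u\,d\omega
$$
is non-negative for $\alpha\ge1$. Following the work of Aubin \cite{A}, Chang and Yang \cite{CY} asked whether this persists for $\alpha\ge\frac12$ when $e^u$ has its center of mass at the origin. With $\rho=1/\alpha$, the question leads to the case $\gamma=0$ of
\begin{equation}\label{ons}
\Delta u+2\rho\,(e^{u+\gamma x_3}-1)=0\quad\text{on }S^2,\qquad \rho>0,\ \gamma\ge0 .
\end{equation}
Ghoussoub and Lin \cite{GL} answered it for $\rho\le\frac32$ by means of Bol's inequality. Gui and Moradifam \cite{GM} reached $\rho\le2$ with their sphere covering inequality. Uniqueness at $\rho=3$ has recently been proved in \cite{CGMZ}, and the higher dimensional Chang-Yang conjecture in \cite{GLWY}.

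This note concerns two related symmetry problems. For $\gamma>0$, equation \eqref{ons} is the mean field equation for point vortices on the sphere. Its total mass is $8\pi\rho$, and $\gamma$ is the multiplier of the angular momentum. We call a function \emph{axially symmetric} if it depends only on $x_3$. Lin \cite{L} proposed the following.

\medskip
\noindent{\bf Conjecture 1:} If $\gamma>0$ and $\rho\le2$, every solution of \eqref{ons} is axially symmetric.
\medskip

The second problem is about the solutions of
\begin{equation}\label{plane}
\Delta v+(1+|y|^2)^le^v=0\quad\text{in }\R^2,\qquad
\beta_l(v):=\frac1{2\pi}\int_{\R^2}(1+|y|^2)^le^v\,dy<\infty ,
\end{equation}
where $l>0$. Those with $\beta_l(v)=2l+4$ correspond to solutions of \eqref{ons} with $\gamma=0$ and $l=2(\rho-1)$. General values of $\beta_l(v)$ arise when several vortices collapse to one point. The concluding remarks of \cite{GL} state the following.

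\medskip
\noindent{\bf Conjecture 2:} If $l\le2$, every solution of \eqref{plane} is radially symmetric.
\medskip

The sphere covering inequality gives partial answers to both.

\begin{thmA}[Gui-Moradifam \cite{GM}]
{\rm(i)} If $1<\rho\le2$ and $0\le\gamma\le\rho-1$, every solution of \eqref{ons} is axially symmetric.

{\rm(ii)} Every solution of \eqref{plane} with $\beta_l(v)\le8$ is radial. In particular, all solutions are radial if $l\le1$.
\end{thmA}

Bartolucci, Gui, Jevnikar and Moradifam \cite{BGJM} obtained a plane of symmetry for \eqref{ons} in a larger, but still bounded, range of $\gamma$. The bound on $\gamma$ comes from the method. For an equation $\Delta v+Ke^v=0$, Bol's inequality asks that $\log K$ be subharmonic, and for \eqref{ons} this fails near $N$ once $\gamma>\rho-1$. We shall only need $K$ itself to be subharmonic, and this can be arranged for every $\gamma$. Our main result is the following.

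\begin{thm}\label{main}
Let $\gamma\ge0$ be arbitrary, and let $u$ be a solution of \eqref{ons}.

{\rm(i)} If $\rho\le2$, then $u$ is axially symmetric if and only if $\nabla u(N)=0$.

{\rm(ii)} If $u$ is invariant under the rotation by $2\pi/k$ about the $x_3$-axis, for some integer $k\ge\max(2,\rho)$, then $u$ is axially symmetric.

{\rm(iii)} If $\tilde u$ is a solution of \eqref{ons} and $u-\tilde u=O(|x-N|^m)$ for some integer $m\ge\max(2,2\rho-1)$, then $\tilde u\equiv u$.
\end{thm}

Thus Conjecture 1 holds, in a field of any strength, for all solutions having a rotational symmetry about the axis, or two vertical planes of symmetry. In general it is reduced to a condition at a single point. The bound $\rho\le2$ in (i) cannot be raised, already for $\gamma=0$ (Remark \ref{sharp}).

Our second result completes the answer to Conjecture 2.

\begin{thm}\label{second}
Let $l>0$ and let $k\ge2$ be an integer. Then \eqref{plane} has a non-radial solution invariant under the rotation by $2\pi/k$ if and only if $l>k-1$. Consequently, all solutions of \eqref{plane} are radial if and only if $l\le1$.
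\end{thm}

Non-radial solutions with $\beta_l(v)=2l+4$ were known for many $l>2$. They come from tilting the axis of a non-constant solution on the sphere \cite{L2,DET}. Poliakovsky and Tarantello \cite{PT} point out that symmetry breaking is to be expected for equations with increasing weights. Theorem \ref{second} locates its onset for \eqref{plane}.

\section{An identity for two solutions}

We use the complex derivatives $\partial_z,\partial_{\bar z}$ of a flat coordinate $z$, so that $\Delta=4\partial_z\partial_{\bar z}$.

\begin{lem}\label{identity}
Let $K$ and $f$ be smooth real functions on an open subset of $\mathbb C$, and let $v_1,v_2$ be smooth solutions of
\begin{equation}\label{gen}
\Delta v+Ke^v+f=0 .
\end{equation}
Set $\psi=v_1-v_2$, $g=\frac12(v_1+v_2)$, $q=\psi_{zz}-g_z\psi_z$, and
\begin{equation}\label{P}
P=e^{-g}|\psi_z|^2+K\Big(\cosh\frac\psi2-1\Big).
\end{equation}
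Then
\begin{equation}\label{DP}
\Delta P=4e^{-g}|q|^2+fe^{-g}|\psi_z|^2+(\Delta K)\Big(\cosh\frac\psi2-1\Big).
\end{equation}
\end{lem}

\begin{proof}
Write $c=\cosh\frac\psi2$ and $s=\sinh\frac\psi2$. The difference and the sum of the two equations give
\begin{equation}\label{sumdiff}
\psi_{z\bar z}=-\tfrac12Ke^gs,\qquad g_{z\bar z}=-\tfrac14(Ke^gc+f).
\end{equation}
We have $(e^{-g}\psi_z)_z=e^{-g}q$, and hence
$$
P_z=e^{-g}q\,\psi_{\bar z}+e^{-g}\psi_z\psi_{z\bar z}+\tfrac12Ks\,\psi_z+K_z(c-1).
$$
The two middle terms cancel by \eqref{sumdiff}. Since $(e^{-g}\psi_{\bar z})_{\bar z}=e^{-g}\bar q$, it follows that
\begin{equation}\label{Pzz}
P_{z\bar z}=e^{-g}|q|^2+\big(e^{-g}q_{\bar z}+\tfrac12K_zs\big)\psi_{\bar z}+K_{z\bar z}(c-1).
\end{equation}
Using \eqref{sumdiff} again,
\begin{align*}
q_{\bar z}&=(\psi_{z\bar z})_z-g_z\psi_{z\bar z}-g_{z\bar z}\psi_z\\
&=-\tfrac12K_ze^gs-\tfrac14Ke^gc\,\psi_z+\tfrac14(Ke^gc+f)\psi_z
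=-\tfrac12K_ze^gs+\tfrac14f\psi_z .
\end{align*}
Substituting this in \eqref{Pzz} gives \eqref{DP}.
\end{proof}

\begin{rem}\rm
The function $P$ is an analogue, for a pair of solutions of a nonlinear equation, of the function $|\nabla\varphi|^2+\frac\lambda2\varphi^2$ that Dong \cite{D} used to study the singular points of an eigenfunction $\varphi$ on a surface. For a single solution of a Liouville equation, identities of Bochner-Obata type were used in \cite{DEJ} and \cite{CGMZ}.
\end{rem}

We apply the identity on the flat cylinder $\Cyl=\R\times(\R/2\pi\mathbb Z)$, with $z=t+i\theta$. For the rest of this section, $K$ and $f$ are smooth functions of $t$ alone, and
\begin{equation}\label{hyp}
K>0,\qquad K''>0,\qquad f\ge0 .
\end{equation}

\begin{lem}\label{liouville}
Let $v_1,v_2$ be smooth solutions of \eqref{gen} on $\Cyl$. If the function $P$ of \eqref{P} is bounded, then $v_1\equiv v_2$.
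\end{lem}

\begin{proof}
All three terms on the right of \eqref{DP} are non-negative, so $P$ is subharmonic. The cylinder is conformal to a twice punctured sphere, on which bounded subharmonic functions are constant. Therefore $K''(\cosh\frac\psi2-1)\equiv0$, that is, $\psi\equiv0$.
\end{proof}

\begin{thm}\label{cyl}
Let $k\ge1$ be an integer and let $v$ be a smooth solution of \eqref{gen} on $\Cyl$ that is $2\pi/k$-periodic in $\theta$. Suppose that, for some $C,\delta>0$,
\begin{equation}\label{growth}
v\ge-2k|t|-C,\qquad Ke^v\le Ce^{-\delta|t|},\qquad |v(t,\theta)-v(t,0)|\le C .
\end{equation}
Then $v$ does not depend on $\theta$.
\end{thm}

\begin{proof}
Decreasing $\delta$, we may assume that it is irrational. Fix $\theta_0$ and take $v_1=v$ and $v_2(t,\theta)=v(t,\theta+\theta_0)$. Then $\psi=v_1-v_2$ is bounded, and
\begin{equation}\label{lap}
|\Delta\psi|=K|e^{v_1}-e^{v_2}|\le Ce^{-\delta|t|}|\psi| .
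\end{equation}
On each circle $t=\text{const}$, the function $\psi$ has mean zero and period $2\pi/k$. So its Fourier coefficients $\psi_j(t)$ vanish for $|j|<k$. The others are bounded solutions of $\psi_j''-j^2\psi_j=(\Delta\psi)_j$, whence
$$
\psi_j(t)=-\frac1{2|j|}\int_\R e^{-|j||t-\tau|}(\Delta\psi)_j(\tau)\,d\tau .
$$
By \eqref{lap} and Minkowski's inequality, $Y(t)=\|\psi(t,\cdot)\|_{L^2}$ satisfies
$$
Y(t)\le C\int_\R e^{-k|t-\tau|}e^{-\delta|\tau|}\,Y(\tau)\,d\tau .
$$
If $Y=O(e^{-a|t|})$ with $a\ge0$ and $a+\delta\ne k$, this gives $Y=O(e^{-\min(a+\delta,k)|t|})$. Starting from $a=0$, we reach $Y=O(e^{-k|t|})$ in finitely many steps. Interior elliptic estimates for \eqref{lap} then yield
$$
|\psi|+|\nabla\psi|=O(e^{-k|t|}).
$$
By \eqref{growth}, both $e^{-g}$ and $K$ are $O(e^{2k|t|})$. Hence $P$ is bounded, and $v_1\equiv v_2$ by Lemma \ref{liouville}. Since $\theta_0$ was arbitrary, the theorem follows.
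\end{proof}

\begin{rem}\rm
The condition $K''>0$ cannot be replaced by $K''\ge0$. For $0<a<1$, the function $v=-2\log(\cosh kt+a\cos k\theta)$ satisfies \eqref{growth} and solves \eqref{gen} with $f=0$ and $K=2k^2(1-a^2)$.
\end{rem}

\section{Proof of the main theorem}

Identify the sphere minus its poles with $\Cyl$ by
$$
x=(\sech t\cos\theta,\ \sech t\sin\theta,\ \tanh t),
$$
so that $N$ corresponds to $t=+\infty$. The metric is $(1-x_3^2)(dt^2+d\theta^2)$, and
$$
\frac{dx_3}{dt}=1-x_3^2,\qquad \frac{d^2}{dt^2}\log(1\pm x_3)=-(1-x_3^2).
$$
Given a solution $u$ of \eqref{ons} and two numbers $A,B$, set
\begin{equation}\label{vAB}
v=u+(A+1)\log(1-x_3)+(B+1)\log(1+x_3).
\end{equation}
Then $v$ solves \eqref{gen} on $\Cyl$, with
\begin{equation}\label{KAB}
K=\frac{2\rho\,e^{\gamma x_3}}{(1-x_3)^A(1+x_3)^B},\qquad f=(A+B+2-2\rho)(1-x_3^2).
\end{equation}
For fixed $A,B$ and large $\gamma$, the function $\log K$ is not convex in $t$. The next lemma shows that $K$ is convex nevertheless.

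\begin{lem}\label{convex}
If $A\ge1$, $B\ge0$ and $\gamma\ge0$, then $K''(t)>0$ for all $t$.
\end{lem}

\begin{proof}
Let $b=(\log K)'$, so that $K''/K=b'+b^2$. We have
$$
b=\gamma(1-x_3^2)+A(1+x_3)-B(1-x_3),\qquad b'=(A+B-2\gamma x_3)(1-x_3^2).
$$
If $x_3\le0$, then $b'>0$ and we are done. In the combination $b'+2x_3b$ the terms containing $\gamma$ cancel:
$$
b'+2x_3b=A(1+x_3)^2+B(1-x_3)^2 .
$$
Therefore
\begin{equation}\label{square}
\frac{K''}K=(b-x_3)^2+A(1+x_3)^2+B(1-x_3)^2-x_3^2 ,
\end{equation}
which is positive for $x_3\ge0$.
\end{proof}

\noindent{\bf Proof of Theorem \ref{main}.}
We begin with (ii). Take $A=B=k-1$. Then \eqref{hyp} holds, by Lemma \ref{convex} and because $\rho\le k$. The function $v=u+k\log(1-x_3^2)$ is $2\pi/k$-periodic in $\theta$, and
$$
v=-2k|t|+O(1),\qquad Ke^v=2\rho\,e^{u+\gamma x_3}\sech^2t .
$$
By Theorem \ref{cyl}, $u$ does not depend on $\theta$.

For (iii), take $A=m-1$ and $B=0$. Again \eqref{hyp} holds, since $m\ge2$ and $m+1\ge2\rho$. Let $v_1,v_2$ correspond to $u,\tilde u$ under \eqref{vAB}. Then $\psi=u-\tilde u$ is smooth on $S^2$. As $t\to+\infty$, the distance to $N$ is comparable to $e^{-t}$, so Taylor's formula and \eqref{vAB}, \eqref{KAB} give
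$$
|\psi|+|\psi_z|=O(e^{-mt}),\qquad e^{-g}=O(e^{2mt}),\qquad K=O(e^{2(m-1)t}).
$$
As $t\to-\infty$, smoothness at the South pole gives
$$
\psi=O(1),\qquad\psi_z=O(e^{t}),\qquad e^{-g}=O(e^{-2t}),\qquad K=O(1).
$$
Thus $P$ is bounded, and $u\equiv\tilde u$ by Lemma \ref{liouville}.

It remains to prove (i). A smooth axially symmetric function has a critical point at $N$. Conversely, suppose that $\rho\le2$ and $\nabla u(N)=0$. The function $\tilde u(x)=u(-x_1,-x_2,x_3)$ also solves \eqref{ons}. In the coordinates $(x_1,x_2)$ near $N$, the difference $u-\tilde u$ is odd and its gradient vanishes at the origin. Hence $u-\tilde u=O(|x-N|^3)$. By (iii) with $m=3$, we have $u\equiv\tilde u$. By (ii) with $k=2$, $u$ is axially symmetric. \hfill$\square$

\begin{rem}\rm
The theorem remains true when $e^{\gamma x_3}$ is replaced by $e^{\lambda(x_3)}$, with $\lambda$ smooth, convex and non-decreasing on $[-1,1]$. In the proof of Lemma \ref{convex}, $\gamma$ then becomes $\lambda'(x_3)$, and $b'$ gains the non-negative term $(1-x_3^2)^2\lambda''(x_3)$. Part (ii) needs only the convexity of $\lambda$, because the right side of \eqref{square} is positive everywhere when $A,B\ge1$.
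\end{rem}

\begin{rem}\label{sharp}\rm
Let $\gamma=0$ and $\rho\ne1$, so that $\int_{S^2}e^ux\,d\omega=0$ by the Kazdan-Warner identity. A non-constant solution that is symmetric about an axis cannot then be monotone along it, so it has a critical point off the axis. It is not symmetric about the axis through that point, since a function with two axes of rotational symmetry is constant.

For $\rho\le2$, Theorem \ref{main}(i) says that a solution is symmetric about the axis through each of its critical points. It must therefore be constant. This recovers the theorem of Gui and Moradifam behind the Chang-Yang conjecture, using neither an isoperimetric inequality nor the earlier analysis of the axially symmetric case.

For $2<\rho<3$, Lin \cite{L2} found non-constant axially symmetric solutions. Rotating an off-axis critical point to $N$, we see that (i) fails for these $\rho$.
\end{rem}

\section{The equation in the plane}

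We need the following standard facts. The asymptotic formula is in \cite{CL}, and the upper bound follows from the Pohozaev identity (see \cite{GL}).

\begin{thmB}
If $l>0$ and $v$ solves \eqref{plane}, then $2l+2<\beta_l(v)<4l+4$, and $v(y)=-\beta_l(v)\log|y|+O(1)$ as $|y|\to\infty$.
\end{thmB}

The non-radial solutions will bifurcate from the radial ones. This is a familiar approach for equations of H\'enon and Liouville type; see for instance \cite{GGN}. We take the value at the origin as the parameter and leave the mass free, so that the radial part of the linearized problem is always invertible.

Write $H(y)=(1+|y|^2)^l$. For $s\in\R$, let $v_s$ be the radial solution of $\Delta v+He^v=0$ with $v_s(0)=s$. It is defined for all $r=|y|$, and
$$
-rv_s'(r)=\frac1{2\pi}\int_{|y|<r}He^{v_s}\,dy
$$
is increasing. This quantity exceeds $2l+2$ for large $r$. Otherwise $He^{v_s}\ge cr^{-2}$ for $r\ge1$, and the integral would be unbounded. By continuous dependence on $s$, each point of $\R$ has a neighborhood on which
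\begin{equation}\label{decay}
He^{v_s}\le C(1+r)^{-2-\delta}
\end{equation}
with fixed $C,\delta>0$.

Let $W_s(t)$ be the value of $r^2He^{v_s}$ at $r=e^t$. Let $\mu_1(s)\le\mu_2(s)$ be the first two min-max values of the operator
$$
L_s=-\frac{d^2}{dt^2}-W_s\quad\text{on }L^2(\R).
$$
By \eqref{decay}, $W_s$ depends continuously on $s$ in the uniform norm, so $\mu_1$ and $\mu_2$ are continuous. The essential spectrum of $L_s$ is $[0,\infty)$, and its negative eigenvalues are simple.

\begin{lem}\label{cross}
Let $n\ge2$ be an integer with $n<l+1\le2n$. There are $s_1<s_2$ such that
$$
-4n^2<\mu_1(s_1)<-n^2<\mu_2(s_1)\qquad\text{and}\qquad\mu_1(s_2)>-n^2 .
$$
\end{lem}

\begin{proof}
Take $s_2=\log(4l+8)$. Then $v_{s_2}=s_2-(l+2)\log(1+r^2)$ and $W_{s_2}=(l+2)\sech^2t$. The ground state of $L_{s_2}$ is $\sech^\nu t$, where $\nu>0$ and $\nu(\nu+1)=l+2$, and its eigenvalue is $-\nu^2$. Since $l+2\le2n+1<n(n+1)$, we get $\mu_1(s_2)>-n^2$.

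Next let $s\to-\infty$. Define $\epsilon>0$ by $\epsilon^{2l+2}=e^s$, and write $v_s(y)=s+w_\epsilon(\epsilon y)$. Then $w_\epsilon$ is the radial solution of
$$
\Delta w+(\epsilon^2+|y|^2)^le^w=0,\qquad w(0)=0 .
$$
As $\epsilon\to0$, it converges locally uniformly to
$$
w_0(y)=-2\log\Big(1+\frac{|y|^{2l+2}}{8(l+1)^2}\Big).
$$
Hence suitable translates of $W_s$ converge locally uniformly to the potential $2(l+1)^2\sech^2((l+1)t)$. Its ground state is $\sech((l+1)t)$, with eigenvalue $-(l+1)^2$. Using test functions of compact support, we obtain
$$
\limsup_{s\to-\infty}\mu_1(s)\le-(l+1)^2<-n^2 .
$$

Let $s_0=\sup\{s<s_2:\mu_1(s)<-n^2\}$. Then $s_0<s_2$ and $\mu_1(s_0)=-n^2<\mu_2(s_0)$. Any $s_1$ close enough to $s_0$ with $\mu_1(s_1)<-n^2$ has the required properties.
\end{proof}

\noindent{\bf Proof of Theorem \ref{second}.}
Suppose first that $l\le k-1$, and let $v$ be a solution invariant under the rotation by $2\pi/k$. The function $w(t,\theta)=v(e^{t+i\theta})+2kt$ solves \eqref{gen} on $\Cyl$, with
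$$
f=0,\qquad K=e^{(2-2k)t}(1+e^{2t})^l .
$$
Here $(\log K)''>0$, so \eqref{hyp} holds. By Theorem B,
$$
w=2kt+O(1)\ \text{ as }t\to-\infty,\qquad w=(2k-\beta_l(v))t+O(1)\ \text{ as }t\to+\infty,
$$
and $2l+2<\beta_l(v)<4k$. This gives \eqref{growth}, and $v$ is radial by Theorem \ref{cyl}. (Since the weight is log-subharmonic, this half of the theorem is also within reach of the method of \cite{GM}.)

Now suppose that $l>k-1$. Let $n$ be the largest multiple of $k$ with $n<l+1$. Then $n\ge k\ge2$ and $l+1\le n+k\le2n$, so Lemma \ref{cross} applies.

\smallskip
\emph{Step 1: a fixed point equation.}
Let $X$ be the Banach space of continuous functions on $\R^2$ that are even and $2\pi/n$-periodic in the polar angle, and for which
$$
\|v\|=\sup_y\frac{|v(y)|}{\log(e+|y|)}<\infty .
$$
For $\delta>0$, let $Z_\delta$ be the space of continuous functions $F$ with the same symmetries and with finite norm $\sup(1+|y|)^{2+\delta}|F(y)|$. Set
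$$
\mathcal GF(y)=\frac1{2\pi}\int_{\R^2}\log\frac{|y'|}{|y-y'|}\,F(y')\,dy' .
$$
Then $-\Delta\mathcal GF=F$ and $\mathcal GF(0)=0$. The function
$$
\mathcal GF(y)+\frac{\log(e+|y|)}{2\pi}\int_{\R^2}F
$$
is bounded and Lipschitz on $\R^2$, uniformly for $F$ in the unit ball of $Z_\delta$. By the Arzel\`a-Ascoli theorem, $\mathcal G:Z_\delta\to X$ is compact.

The set
$$
\mathcal O=\Big\{v\in X:\ \limsup_{|y|\to\infty}\frac{v(y)}{\log|y|}<-2l-2\Big\}
$$
is open. On a small ball about any of its points, $v\mapsto He^v$ is a bounded $C^1$ map into some $Z_\delta$. Hence $T(v)=\mathcal G(He^v)$ is a $C^1$, locally compact map from $\mathcal O$ to $X$. Every $v\in\mathcal O$ with
\begin{equation}\label{fixed}
v=s+T(v)
\end{equation}
is a smooth solution of \eqref{plane} with $v(0)=s$.

The function $v_s$ lies in $\mathcal O$ and solves \eqref{fixed}, because $v_s-s-T(v_s)$ is radial, harmonic and zero at the origin. It is the only radial solution of \eqref{fixed}. By \eqref{decay}, $s\mapsto He^{v_s}$ is locally continuous into $Z_{\delta/2}$, so $s\mapsto v_s$ is continuous into $X$.

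\smallskip
\emph{Step 2: the index of $v_s$.}
The compact operator $T'(v_s)\varphi=\mathcal G(He^{v_s}\varphi)$ commutes with the projections onto the angular modes $\cos j\theta$, $j=0,n,2n,\dots$. The generalized eigenspace of a non-zero eigenvalue is finite dimensional, and so is the direct sum of its components in these modes.

The mode $j=0$ carries no eigenvalue $\sigma\ne0$. Indeed, a radial solution of $\sigma\Delta\varphi+He^{v_s}\varphi=0$ with $\varphi(0)=0$ vanishes identically. On a mode $j\ge n$, the operator acts on the coefficient $\varphi_j(t)$ by
$$
\varphi_j\longmapsto\frac1{2j}\int_\R e^{-j|t-\tau|}W_s(\tau)\varphi_j(\tau)\,d\tau
=\Big(-\frac{d^2}{dt^2}+j^2\Big)^{-1}(W_s\varphi_j).
$$
This is self-adjoint in $L^2(W_s\,dt)$, so algebraic and geometric multiplicities agree. Its eigenfunctions decay as $|t|\to\infty$, and so define elements of $X$. By the Birman-Schwinger principle, it has the eigenvalue $1$ exactly when $-j^2$ is an eigenvalue of $L_s$. Moreover, it has as many eigenvalues above $1$ as $L_s$ has below $-j^2$.

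By Lemma \ref{cross}, $I-T'(v_s)$ is invertible for $s=s_1$ and for $s=s_2$. The operator $T'(v_{s_1})$ has exactly one eigenvalue above $1$, which is simple, and $T'(v_{s_2})$ has none. The Leray-Schauder index of $v_s$ as a solution of \eqref{fixed} is therefore $-1$ at $s_1$ and $+1$ at $s_2$.

\smallskip
\emph{Step 3: conclusion.}
For small $\eta>0$, the map
$$
(s,\varphi)\longmapsto T(v_s+\varphi)-T(v_s)
$$
is defined, continuous and compact on $[s_1,s_2]\times\{\|\varphi\|\le\eta\}$. If it had no fixed point with $\|\varphi\|=\eta$, the two indices would be equal, by the homotopy invariance of the degree. So there are $s\in[s_1,s_2]$ and a solution $v\ne v_s$ of \eqref{fixed}. It is not radial. It is invariant under the rotation by $2\pi/n$, and hence under the rotation by $2\pi/k$.

The last assertion of the theorem follows from the case $k=2$ and Theorem A(ii). \hfill$\square$

\bigskip
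\noindent{\bf Concluding remarks.}
(i) We have not proved Conjecture 1 in full. By Theorem \ref{main}, what remains is to show that $\nabla u(N)=0$. By Green's formula, this means that
$$
\int_{S^2}\frac{x_j}{1-x_3}\,e^{u+\gamma x_3}\,d\omega=0,\qquad j=1,2 .
$$
For $\gamma>0$, the Kazdan-Warner identities give the same relations with $x_j$ or $x_jx_3$ in place of $x_j/(1-x_3)$. We do not know how to pass from these to the required ones.

\noindent(ii) For $1<l\le2$, the non-radial solutions found above have two perpendicular axes of symmetry. By Theorem \ref{second}, no non-radial solution in this range has a rotational symmetry of order greater than two. A natural replacement for Conjecture 2 is the question whether every solution of \eqref{plane} with $l\le2$ satisfies $v(-y)=v(y)$.

\end{document}
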